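# Large deviations for monotone stochastic evolution equations from one supermartingale

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the Freidlin–Wentzell large deviation principle of Ren and Zhang for stochastic evolution equations with monotone drift and multiplicative noise. We compare the solution with one fixed deterministic path, after subtracting an elementary integral of the noise. A power of the resulting energy, suitably discounted, is a supermartingale. Its maximal inequality and Schilder's theorem give both large deviation bounds and the compactness of the level sets. The compact embedding assumed by Ren and Zhang is not needed.

## 1. The theorem and earlier proofs

### Setting

Let $H$ be a separable Hilbert space with norm $|\cdot|$ and inner product $(\cdot,\cdot)$. Let $V_1,V_2$ be reflexive Banach spaces continuously embedded in $H$. The space $V=V_1\cap V_2$, with norm $\|x\|_V=\|x\|_{V_1}+\|x\|_{V_2}$, is assumed separable and dense in $V_1$, $V_2$ and $H$. The pairing $\langle\cdot,\cdot\rangle$ of $V$ with $V^*$ extends $(\cdot,\cdot)$. Fix $T>0$ and $q_1,q_2\ge2$, and put
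$$N(x)=\|x\|_{V_1}^{q_1}+\|x\|_{V_2}^{q_2},\qquad S=C([0,T];H)\cap L^{q_1}(0,T;V_1)\cap L^{q_2}(0,T;V_2).$$
The norm $\|\cdot\|_S$ is the sum of the three norms.

Let $W$ be a $Q$-Wiener process in a separable Hilbert space $U$, with $Q$ of trace class. Write $|\cdot|_0$ for the norm of $U_0=Q^{1/2}U$. Write $\|\cdot\|$ for the norm of the space $\mathcal L_2$ of Hilbert–Schmidt operators from $U_0$ to $H$.

Let $A_i:[0,T]\times V_i\to V_i^*$ and $B:[0,T]\times H\to\mathcal L_2$ be measurable, and let $A=A_1+A_2$. We assume that there are constants $c,\kappa>0$ and $\lambda\ge0$ such that, for all $t$ and all $x,y,z\in V$:

- **(H1)** $s\mapsto\langle x,A(t,y+sz)\rangle$ is continuous.
- **(H2)** $\langle x,A(t,x)\rangle\le-cN(x)+\kappa(1+|x|^2)$.
- **(H3)** $\langle x-y,A(t,x)-A(t,y)\rangle\le-\lambda N(x-y)+\kappa|x-y|^2$.
- **(H4)** $\|A_i(t,x)\|_{V_i^*}\le\kappa(1+\|x\|_{V_i}^{q_i-1})$ for $i=1,2$.
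- **(H5)** $\|B(t,x)-B(t,y)\|\le\kappa|x-y|$ and $\|B(t,x)\|\le\kappa(1+|x|)$, here for all $x,y\in H$.

These are the hypotheses of [RZ], with $\lambda=\min(\lambda_1',\lambda_2')$ in their notation.

Let $\mathcal H$ be the set of paths $h=\int_0^\cdot\dot h\,dt$ with $\dot h\in L^2(0,T;U_0)$, and put $J(h)=\frac12\int_0^T|\dot h|_0^2\,dt$. Fix $x_0\in H$. For $\varepsilon\in(0,1)$ and $h\in\mathcal H$, the process $X_\varepsilon$ and the *skeleton* $X^h$ are the solutions in $S$ of
$$dX_\varepsilon=A(t,X_\varepsilon)\,dt+\sqrt\varepsilon\,B(t,X_\varepsilon)\,dW,\qquad X_\varepsilon(0)=x_0,$$
$$dX^h=A(t,X^h)\,dt+B(t,X^h)\dot h\,dt,\qquad X^h(0)=x_0.$$
Define $I(f)=\inf\{J(h):h\in\mathcal H,\ X^h=f\}$, with $\inf\emptyset=\infty$.

**Theorem.** *Assume (H1)–(H5).*

*(a) If $\lambda>0$, the sets $\{I\le a\}$, $a<\infty$, are compact in $S$, and for every Borel set $\Gamma\subset S$,*
$$-\inf_{\Gamma^\circ}I\le\liminf_{\varepsilon\to0}\varepsilon\log P(X_\varepsilon\in\Gamma)\le\limsup_{\varepsilon\to0}\varepsilon\log P(X_\varepsilon\in\Gamma)\le-\inf_{\overline\Gamma}I.$$

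*(b) If $\lambda=0$, the same holds with $C([0,T];H)$ in place of $S$.*

Part (a) is the main theorem of Ren and Zhang [RZ, Theorem 3.8], without their assumption that $V\subset H$ is compact. By Varadhan's lemma, (a) and (b) also give the Laplace principles in their Theorem 3.5 and Remark 3.6.

### Earlier proofs

Ren and Zhang use the weak convergence method of Budhiraja and Dupuis [BD]. They prove moment and time-increment bounds for randomly controlled equations. They then pass to the limit using tightness, Skorokhod's representation and the monotonicity method. Liu [L] treated a single space $V$ by the weak convergence method. He allows more general $B$ and needs no compact embedding, but assumes that $B$ has uniform finite-dimensional approximations. The older discretization method had been applied to porous media equations with additive noise in [RWW].

The simplest route I know in the later literature uses the form of the Budhiraja–Dupuis criterion due to Matoussi, Sabbagh and Zhang [MSZ]. It is carried out for fully locally monotone equations in [PSZZ]. It has four components:

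1. The variational representation of Wiener functionals, and the criterion derived from it.
2. The Yamada–Watanabe and Girsanov theorems, which identify the randomly controlled equation.
3. A stochastic estimate comparing that equation with its random skeleton.
4. A separate proof that $h_n\to h$ weakly implies $X^{h_n}\to X^h$ strongly.

The fourth component is where compact embeddings, time discretization or further approximations usually enter. Within the weak convergence method, the compact embedding has been removed in several related settings: multiscale equations [HLL], Lévy noise [WZZ], and the critical variational setting [TV].

### What is new

The contribution is the proof. Component 1 is replaced by Schilder's theorem, which concerns $\sqrt\varepsilon W$ alone. Component 2 disappears. Components 3 and 4 are replaced by a single estimate for one fixed deterministic $h$, Proposition 2. The proof uses no change of measure, random control, weak limit or tightness argument. It also needs no a priori bound on $X_\varepsilon$ and no bound on $X^h$ that is uniform in $h$.

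The idea is as follows. The troublesome term in the equation for $X_\varepsilon-X^h$ is $B(t,X^h)\,d(\sqrt\varepsilon W-h)$. Its integrand is deterministic, so it is close in $L^2$ to a step function whose values are finite-rank operators into $V$. The integral of that step function depends continuously on the path of $W$, and we subtract it. Monotonicity survives this small shift.

Several ingredients are borrowed.

- Deducing large deviations from an estimate like Proposition 2 is Azencott's method [A]. Its usual implementation uses Girsanov's theorem, a time discretization of the solution, and a separate proof of continuity of the skeleton. We need none of these.
- Subtracting the noise is the classical device for additive noise. Liu [L] uses a related integration by parts for the control term.
- Applying Itô's formula to a power of order $1/\varepsilon$ of a regularized distance is classical; see [DZ, Lemma 5.6.18].

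## 2. Standard facts

Besides real-valued stochastic calculus, we use three results. The first two are the basic solution theory, which the earlier proofs also use.

**Fact 1 (well-posedness;** [KR], and [Z, Section 3] for two spaces**).** Assume (H1)–(H5). For $f\in L^2(0,T;H)$ and $\varepsilon\in[0,1)$, the equation
$$dX=(A(t,X)+f)\,dt+\sqrt\varepsilon B(t,X)\,dW,\qquad X(0)=x_0,$$
has a unique adapted solution with paths in $S$.

**Fact 2 (energy identity;** [KR], and [GS, Theorem 2.1] for two spaces**).** Let $Z=\int_0^\cdot(a_1+a_2)\,dt+\int_0^\cdot\sigma\,dW$ have paths in $S$. Suppose that $a_1,a_2,\sigma$ are progressively measurable, with $a_i\in L^{q_i/(q_i-1)}(0,T;V_i^*)$ and $\sigma\in L^2(0,T;\mathcal L_2)$ almost surely. Then
$$d|Z|^2=\big(2\langle Z,a_1+a_2\rangle+\|\sigma\|^2\big)\,dt+2(Z,\sigma\,dW).$$

By (H4), $A_i(\cdot,x(\cdot))$ has the required integrability whenever $x\in S$. Since $q_1\ge2$, a drift in $L^2(0,T;H)$ may be included in $a_1$.

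**Fact 3 (Schilder's theorem;** [DS, Section 3.4], [DPZ, Chapter 12]**).** Let $\mathcal W=C([0,T];U)$, and set $J=\infty$ outside $\mathcal H$. The sets $\mathcal K_a=\{J\le a\}$ are compact in $\mathcal W$, and $\sqrt\varepsilon W$ satisfies the large deviation bounds in $\mathcal W$ with rate function $J$.

For completeness, we check that $X^h$ is well defined. For $v\in C([0,T];H)$, let $\Psi v\in S$ be the solution in Fact 1 with $\varepsilon=0$ and $f=B(\cdot,v)\dot h$. By Fact 2, (H3) and (H5), the difference $z=\Psi v-\Psi\tilde v$ satisfies
$$\tfrac{d}{dt}|z|^2\le(2\kappa+\kappa^2|\dot h|_0^2)|z|^2+|v-\tilde v|^2.$$
Gronwall's lemma gives $|z(t)|^2\le C_h\int_0^t|v-\tilde v|^2ds$. Hence a power of $\Psi$ is a contraction of $C([0,T];H)$. The unique fixed point of $\Psi$ is $X^h$.

## 3. The estimate

In Sections 3 and 4 we assume $\lambda>0$. We omit the argument $t$ of $A$ and $B$. The constants $C,C_1,C_2$ depend only on the constants in the hypotheses and the norms of the embeddings.

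**Lemma 1 (monotonicity survives a small shift).** *There are $C,\eta_0>0$ with the following property. If $x,y,w\in V$ and $\|w\|_V\le\eta\le\eta_0$, then $z=x-y-w$ satisfies*
$$2\langle z,A(x)-A(y)\rangle+\|B(x)-B(y)\|^2+\lambda N(x-y)\le C\,(1+N(y))\,(\eta+|z|^2).\tag{1}$$

*Proof.* We have $r^{q_i-1}\le1+r^{q_i}$ for $r\ge0$, and $N(x)\le C(N(y)+N(x-y))$. So (H4) gives
$$2|\langle w,A(x)-A(y)\rangle|\le C_1\eta\,(1+N(x)+N(y))\le C_2\eta\,(1+N(y)+N(x-y)).\tag{2}$$
By (H3) and (H5), the left side of (1) is therefore at most
$$(2\kappa+\kappa^2)|x-y|^2+C_2\eta\,(1+N(y))+(C_2\eta-\lambda)N(x-y).$$
Take $\eta_0=\min(1,\lambda/C_2)$, so that the last term is nonpositive. Finally, $|x-y|^2\le2|z|^2+C\eta$. ∎

**Proposition 2.** *For every $h\in\mathcal H$ and $\delta,R>0$, there is an open neighbourhood $O=O(h,\delta,R)$ of $h$ in $\mathcal W$ such that*
$$P\big(\sqrt\varepsilon W\in O,\ \|X_\varepsilon-X^h\|_S>\delta\big)\le e^{-R/\varepsilon}\qquad\text{for all }0<\varepsilon\le\tfrac14.\tag{3}$$

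*Proof.* Write $X=X_\varepsilon$, $u=X^h$ and $G(t)=B(t,u(t))$. The function $G$ is deterministic and bounded in $\mathcal L_2$. With $C$ from (1), put
$$K=2+\int_0^T\big(C(1+N(u))+|\dot h|_0^2\big)\,dt<\infty.$$
Let $\eta\in(0,\eta_0]$. It will be chosen in Step 3 in terms of $K$, $R$ and $\delta$.

**Step 1: the neighbourhood.** For $v\in V$ and $e\in U$, let $v\otimes e$ be the operator $\xi\mapsto(e,\xi)_U\,v$. These operators span a dense subspace of $\mathcal L_2$. Indeed, $V$ is dense in $H$, and in an orthonormal basis of $U_0$ made of eigenvectors of $Q$, each coordinate functional has the form $(e,\cdot)_U$. So there is a step function
$$F=\sum_{j=1}^n\mathbf 1_{(s_j,t_j]}\,v_j\otimes e_j\qquad\text{with}\qquad\int_0^T\|F-G\|^2\,dt\le\eta.$$
For every $g\in\mathcal W$, define
$$\int_0^tF\,dg=\sum_{j=1}^n\big(e_j,\ g(t\wedge t_j)-g(t\wedge s_j)\big)_U\,v_j.$$
This is a bounded linear map from $\mathcal W$ to $C([0,T];V)$. Hence
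$$O=\Big\{g\in\mathcal W:\ \sup_{t\le T}\Big\|\int_0^tF\,d(g-h)\Big\|_V<\eta\Big\}$$
is an open neighbourhood of $h$. Put
$$w(t)=\int_0^tF\,d(\sqrt\varepsilon W-h),\qquad\tau=T\wedge\inf\{t:\|w(t)\|_V\ge\eta\}.$$
The process $w$ is adapted and continuous in $V$. Thus $\tau$ is a stopping time, and $\tau=T$ on $\{\sqrt\varepsilon W\in O\}$.

**Step 2: the supermartingale.** The process $Z=X-u-w$ has paths in $S$, starts at $0$, and satisfies
$$dZ=\big(A(X)-A(u)+(F-G)\dot h\big)\,dt+\sqrt\varepsilon\,\sigma\,dW,\qquad\sigma=B(X)-F.$$
Define the energy
$$E(t)=\eta+|Z(t)|^2+\lambda\int_0^tN(X-u)\,ds.$$
By Fact 2, $E$ is a continuous semimartingale. Its local martingale part $M$ satisfies $d[M]\le4\varepsilon\|\sigma\|^2E\,dt$.

Let $p=1/(4\varepsilon)\ge1$. Since $E\ge\eta>0$, the real-valued Itô formula applies to $E^p$. It shows that the drift of $E^p$ is at most
$$pE^{p-1}\Big[2\langle Z,A(X)-A(u)\rangle+\lambda N(X-u)+2(Z,(F-G)\dot h)+(2p-1)\varepsilon\|\sigma\|^2\Big].\tag{4}$$
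The last two terms in the bracket satisfy
$$2(Z,(F-G)\dot h)\le|\dot h|_0^2\,|Z|^2+\|F-G\|^2,$$
$$(2p-1)\varepsilon\|\sigma\|^2\le\tfrac12\|\sigma\|^2\le\|B(X)-B(u)\|^2+\|F-G\|^2.$$
For almost every $t\le\tau$, Lemma 1 applies with $x=X(t)$, $y=u(t)$ and $w=w(t)$. Since $\eta+|Z|^2\le E$, the expression (4) is then at most $pkE^p$, where
$$k=C(1+N(u))+|\dot h|_0^2+\frac2\eta\|F-G\|^2,\qquad\int_0^Tk\,dt\le K.$$
Therefore
$$E(t\wedge\tau)^p\exp\Big(-p\int_0^{t\wedge\tau}k\,ds\Big)$$
is a nonnegative continuous local supermartingale starting at $\eta^p$. By Fatou's lemma it is a supermartingale. With $\rho=e^{K+4R}\eta$, the maximal inequality gives
$$P\Big(\sup_{t\le\tau}E(t)\ge\rho\Big)\le\Big(\frac{e^K\eta}{\rho}\Big)^p=e^{-R/\varepsilon}.\tag{5}$$

**Step 3: the choice of $\eta$.** Suppose that $\sqrt\varepsilon W\in O$ and that the event in (5) does not occur. Then $E<\rho$ and $\|w\|_V<\eta$ on all of $[0,T]$. Since $X-u=Z+w$,
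$$\|X-u\|_S\le\sqrt\rho+C\eta+(\rho/\lambda)^{1/q_1}+(\rho/\lambda)^{1/q_2}.\tag{6}$$
The number $K$ depends on neither $\eta$ nor $\varepsilon$. So we can choose $\eta$, independently of $\varepsilon$, to make the right side of (6) at most $\delta$. Then (5) implies (3). ∎

## 4. Proof of part (a)

This section uses only (3) and Schilder's theorem.

**Lower bound.** Let $\mathcal G\subset S$ be open, and let $h\in\mathcal H$ satisfy $X^h\in\mathcal G$. Choose $\delta>0$ so that the closed $\delta$-ball about $X^h$ lies in $\mathcal G$. With $O=O(h,\delta,J(h)+1)$, the estimate (3) gives
$$P(X_\varepsilon\in\mathcal G)\ge P(\sqrt\varepsilon W\in O)-e^{-(J(h)+1)/\varepsilon}.$$
By Schilder's lower bound, the first term on the right is at least $e^{-(J(h)+o(1))/\varepsilon}$. Hence $\liminf\varepsilon\log P(X_\varepsilon\in\mathcal G)\ge-J(h)$. Taking the supremum over such $h$ gives the bound $-\inf_{\mathcal G}I$.

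**Upper bound.** Let $\mathcal C\subset S$ be closed. We may assume $\inf_{\mathcal C}I>0$. Let $0<a<\inf_{\mathcal C}I$. For each $h\in\mathcal K_a$ we have $X^h\notin\mathcal C$, so a closed ball of some radius $\delta_h>0$ about $X^h$ misses $\mathcal C$.

Finitely many of the sets $O(h,\delta_h,a)$, say $m$ of them, cover the compact set $\mathcal K_a$. Let $O$ be their union. By (3),
$$P(X_\varepsilon\in\mathcal C)\le P(\sqrt\varepsilon W\notin O)+m\,e^{-a/\varepsilon}.$$
Since $J>a$ on the closed set $\mathcal W\setminus O$, Schilder's upper bound gives $\limsup\varepsilon\log P(X_\varepsilon\in\mathcal C)\le-a$. Now let $a\uparrow\inf_{\mathcal C}I$.

**Compact level sets.** We show that (3) forces $h\mapsto X^h$ to be continuous on $\mathcal K_a$. Fix $h\in\mathcal K_a$ and $\delta>0$, and put $O=O(h,\delta,a+1)$. Let $g\in O\cap\mathcal K_a$, and put $O'=O(g,\delta,a+1)$.

The open set $O\cap O'$ contains $g$, and $J(g)\le a$. By Schilder's lower bound, for small $\varepsilon$,
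$$P(\sqrt\varepsilon W\in O\cap O')>2e^{-(a+1)/\varepsilon}.$$
By (3), applied to both $h$ and $g$, there is then an outcome for which $X_\varepsilon$ is within $\delta$ of both $X^h$ and $X^g$. Thus $\|X^g-X^h\|_S\le2\delta$ for all $g\in O\cap\mathcal K_a$, which proves continuity.

It follows that each set $\{X^h:h\in\mathcal K_b\}$ is compact in $S$. Hence so is
$$\{I\le a\}=\bigcap_{b>a}\{X^h:h\in\mathcal K_b\}.$$
This proves (a). ∎

## 5. Proof of part (b)

The assumption $\lambda>0$ was used only in (6) and in Lemma 1. For the norm of $C([0,T];H)$, the last two terms of (6) are absent. It remains to prove Lemma 1 when $\lambda=0$.

Expand $\langle x-y,A(x)-A(y)\rangle$ into four terms. Apply (H2) to the two diagonal terms, and (H4) with Young's inequality to the two cross terms. Since $|x|^2\le2|x-y|^2+2|y|^2$ and $|y|^2\le C(1+N(y))$, this gives
$$2\langle x-y,A(x)-A(y)\rangle\le-cN(x)+C\big(1+N(y)+|x-y|^2\big).$$
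By (H3), the same quantity is also at most $2\kappa|x-y|^2$.

Take $\eta_0=\min(1,c/C_1)$ and $\theta=C_1\eta/c\le1$. Average these two bounds with weights $\theta$ and $1-\theta$, and add the first inequality in (2). The terms in $N(x)$ cancel, leaving
$$2\langle z,A(x)-A(y)\rangle\le C|x-y|^2+C\eta\,(1+N(y)).$$
Together with (H5) and $|x-y|^2\le2|z|^2+C\eta$, this gives (1). Proposition 2 and Section 4 now apply with the norm of $C([0,T];H)$. ∎
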